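# Confinement of interacting atoms by optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that a lattice combined with a generic harmonic trap pins any finite number of interacting particles, in any dimension and without disorder. An eigenstate that reaches a distance $R$ from the trap center is concentrated within a power of $\ln R$ of a single arrangement of the particles. Particles placed on given sites stay within such a distance of them for all times, up to superexponentially small tails. The interaction can be any bounded function of the positions, and the trap can be arbitrarily weak. Only a null set of trap shapes and positions, and a set of trap strengths of Hausdorff dimension zero, are excluded. A two-dimensional example shows that the confinement radius cannot in general be of smaller order than $\ln R/\ln\ln R$.

## I. INTRODUCTION

Cold atoms in an optical lattice are usually held by an additional harmonic potential. Rigol and Muramatsu [1] showed that this combination restricts free particles to a part of the trap. At high energies the allowed region consists of two intervals in one dimension (1D) and of a ring in two dimensions (2D), and a superlattice divides it further. This accounts for the observed off-center oscillations of displaced Fermi gases [2]. The 1D single-particle problem has also been treated semiclassically [3] and solved with Mathieu functions [4].

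That confinement follows from energy conservation in a band of finite width. Energy conservation does not prevent a particle from going around a ring. Nor does it prevent one particle from falling to the center while another moves outward, and collisions do induce transport in experiments [5]. On the other hand, simulations and experiments find signs of localization in interacting chains with a parabolic potential [6–8].

The closest rigorous results concern a linear potential in 1D. De Roeck *et al.* [9] proved that $N$ interacting particles then have pure point spectrum, but also gave a two-particle example with dynamical delocalization. Shang, Kim, and Kuwahara [10] bounded the outward motion of $N$ fermions on a tilted half-line for all times. For a single particle, a Fourier transformation maps the harmonically trapped lattice to a Schrödinger operator on a torus. For generic trigonometric potentials on the square two-torus, Wang [11] proved localization of the eigenfunctions around finitely many frequencies. Dynamical localization of $N$ interacting particles in every dimension is known at strong disorder [12]. None of these results prevents interacting atoms in a clean trap from rearranging over distances comparable to the size of the cloud.

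We show here that a generic harmonic trap excludes such rearrangements, for every particle number, dimension, and interaction strength. The main difficulty is that the trap has exact degeneracies that no choice of its parameters removes. In 1D, three particles at $(k,5k,6k)$ and at $(2k,3k,7k)$ have the same potential energy in every harmonic trap. We use the second-order shift due to hopping to split such levels when the hopping is extremely small. A superharmonic function then carries the splitting over to hopping of arbitrary size.

The latter step is related to the use of resultants and Cartan's estimate by Goldstein and Schlag [13]. The new element is an energy cutoff that preserves superharmonicity and requires no spectral gap. We also use a variant of the separation of lattice points near a sphere employed by Bourgain [14], the two-box criterion of multiscale analysis [15], and the passage from semi-uniformly localized eigenstates to dynamics due to del Rio *et al.* [16].

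Section II introduces the model and states the result. In Sec. III the degeneracies are lifted at weak hopping, and Sec. IV extends this to arbitrary hopping. The eigenstates are treated in Sec. V, the dynamics in Sec. VI, and the 2D system in Sec. VII. Section VIII contains the conclusions.

## II. INTERACTING PARTICLES CONFINED IN OPTICAL LATTICES

We consider $N$ bosons or fermions, possibly with a spin index $\alpha$, in the single-band model on $\mathbb Z^d$,

$$
H=-t\sum_{\langle x,y\rangle,\alpha}\left(c^\dagger_{x\alpha}c_{y\alpha}+\text{H.c.}\right)+V\sum_x f(x)\,\hat n_x+U,
\qquad f(x)=(x-\theta)\cdot Q(x-\theta).
\tag{1}
$$

The trap has strength $V>0$, center $\theta\in\mathbb R^d$, and a real positive definite shape matrix $Q$. A uniform tilt only shifts $\theta$. The term $U$ is any real function of the occupations $\hat n_x$ that is bounded at fixed $N$. It may contain Hubbard or long-range interactions, the alternating potential of Ref. [1], or any other superlattice.

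We set $t=\hbar=1$ and write a configuration as $X=(x_1,\dots,x_N)\in\mathbb Z^D$, with $D=Nd$. In first quantization,

$$
H/V=\mathcal H(z)=F+z(T+U),\qquad z=1/V,\qquad F(X)=\sum_i f(x_i).
\tag{2}
$$

Here $T(X,Y)=-1$ for nearest neighbors in $\mathbb Z^D$ and zero otherwise. The operator $T+U$ is bounded by $w=2D+\sup|U|$ on both $\ell^2$ and $\ell^\infty$, so the spectrum of $H$ is discrete. We work on all of $\ell^2(\mathbb Z^D)$, which covers both statistics and each spin component. Throughout, $|\cdot|$ is the maximum norm.

We treat two classes of traps, each with a group $\Gamma$ of coordinate permutations.

* **(A)** For some $c>0$ and $\beta\ge0$, one has $|(Qv)_1|\ge c|v|^{-\beta}$ for all nonzero $v\in\mathbb Z^d$. This holds for every 1D trap and for almost every $Q$ in any dimension. The group $\Gamma$ permutes the particles.
* **(B)** $Q$ is diagonal. The group $\Gamma$ permutes the $N$ values of each Cartesian component independently.

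The distance between two arrangements is

$$
\rho(X,Y)=\min_{\gamma\in\Gamma}|\gamma X-Y|.
$$

It obeys the triangle inequality, and $\big||X|-|Y|\big|\le\rho(X,Y)\le|X-Y|$. In class (A), $\rho(X,Y)\le r$ means that the two arrangements can be matched by moving each particle at most $r$ sites along each axis. Finally, let

$$
K=2D(D+1)+3,\qquad \kappa=K^{2D+1}.
$$

**Theorem.** *Fix $N$, $d$, and $Q$ in class (A) or (B). For almost every $\theta$ and every bounded $U$, the following holds for all $V>0$ outside a set of Hausdorff dimension zero. There is a constant $r_0$ such that, whenever*

$$
r=\rho(X,Y)\ \ge\ r_0\ln^\kappa(2+|X|),
$$

*every eigenvector $\psi$ of $H$ whose modulus is maximal at $X$ satisfies*

$$
|\psi(Y)|\le r^{-r/(40\kappa)}\,|\psi(X)|,
\tag{3}
$$

*and the evolution satisfies*

$$
\sup_{\tau\in\mathbb R}\left|\langle Y|e^{-iH\tau}|X\rangle\right|\le r^{-r/(100\kappa)}.
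\tag{4}
$$

The point is that one constant $r_0$ serves for all eigenstates and all initial configurations. Energy conservation alone gives a confinement radius of order $|X|$, and the theorem reduces it to a power of $\ln|X|$. The admitted centers $\theta$ do not depend on $U$. In 1D they include every real algebraic number of degree greater than $4N$.

In the proof we fix an integer $z_0\ge1$ and treat $0<z\le z_0$. Positive constants $c,C$ may depend on $N,d,Q,\theta,w,z_0$. They never depend on the configurations, the eigenvector, or the integer scale $n$ introduced below.

## III. LIFTING THE DEGENERACIES

The second-order energy shift caused by hopping is $z^2G(X)$, where

$$
G(X)=\sum_i g(x_i),\qquad g(x)=\sum_{a=1}^d\sum_\pm\frac1{f(x)-f(x\pm e_a)}
$$

and $e_a$ are the unit lattice vectors. Unlike $F$, the function $G$ distinguishes all arrangements.

**Lemma 1.** *For almost every $\theta$ there are $c,\sigma>0$ such that*

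$$
|f(x+v)-f(x)|\ge c(1+|x|)^{-\sigma}\quad\text{for }x,v\in\mathbb Z^d,\ 0<|v|\le2,
\tag{5}
$$

$$
|G(X)-G(Y)|\ge c(1+|X|+|Y|)^{-\sigma}\quad\text{for }\rho(X,Y)>0.
\tag{6}
$$

*Proof.* Let $\eta=Q\theta$ range over a bounded cube $J^d$. The difference in Eq. (5) is affine in $\eta$ with gradient $-2v$. Its modulus is therefore below $(1+|x|)^{-\sigma}$ on a set of measure at most $C(1+|x|)^{-\sigma}$.

For Eq. (6), put $R=1+|X|+|Y|$ and let $\delta n(x)$ be the difference between the occupations of $x$ in $X$ and $Y$. In class (A) choose the axis $a=1$. In class (B) choose an axis along which the unordered coordinates of $X$ and $Y$ differ. With $p(x)=(Qx)_a+Q_{aa}/2$, this axis contributes to $g(x)$ the amount

$$
\frac1{2[p(x-e_a)-\eta_a]}-\frac1{2[p(x)-\eta_a]}.
$$

The contributions of the other axes do not depend on $\eta_a$. Hence, with the other components of $\eta$ fixed,

$$
G(X)-G(Y)=\text{const}+\frac12\sum_x\frac{\delta n(x+e_a)-\delta n(x)}{p(x)-\eta_a}
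=\frac{P(\eta_a)}{\prod_k(p_k-\eta_a)}.
$$

Here $p_k$ are the distinct poles with nonzero residue. There are at most $4N$ of them, and $\deg P\le4N$. There is at least one pole, because a nonzero function of finite support has a nonzero difference along any axis. This is applied to $\delta n$ in class (A), where $p$ is injective, and to its marginal on the axis $a$ in class (B).

The poles obey $|p_k|\le CR$ and are separated by at least $cR^{-\beta}$, with $\beta=0$ in class (B). Their residues have modulus at least $1/2$. Thus $|P(p_1)|\ge cR^{-4N\beta}$, and consequently

$$
\max_J|P|\ge cR^{-4N(\beta+1)}.
$$

By the Remez inequality, the subset of $J$ where $|P|\le\delta\max_J|P|$ has measure at most $C\delta^{1/(4N)}$. The denominator is at most $CR^{4N}$ in modulus on $J$. Therefore $|G(X)-G(Y)|\le R^{-\sigma}$ on a set of $\eta$ of measure at most $CR^{\beta+2-\sigma/(4N)}$.

For large $\sigma$ both families of measures are summable. By the Borel–Cantelli lemma, almost every $\eta$ lies in only finitely many of the exceptional sets. The corresponding differences are nonzero almost everywhere and can be absorbed in $c$. ∎

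Equations (5) and (6) are the only properties of $\theta$ that we use. In 1D we may take $Q=1$. Then $2^{4N+1}P$ is a nonzero integer polynomial with coefficients bounded by $CR^{4N}$, and Liouville's inequality gives both properties for algebraic $\theta$ of degree greater than $4N$.

Next we show that, on a suitable scale, few nearby configurations have nearly the same trap energy.

**Lemma 2.** *For every integer $n\ge2$ and all $X,Y$ there is $\ell\in\{n,n^K,\dots,n^{K^{2D}}\}$ with the following property. Put $L=\ell^K\le n^\kappa$. For both $Z=X$ and $Z=Y$,*

$$
|v|\le2L,\quad |F(Z+v)-F(Z)|\le2n\quad\Longrightarrow\quad|v|\le C\ell^{D+1}.
\tag{7}
$$

*Proof.* For $j=0,\dots,2D+1$, define

$$
A_j(Z)=\{v\in\mathbb Z^D:\ |v|\le2n^{K^j},\ |F(Z+v)-F(Z)|\le2n\}.
$$

The number $\dim\operatorname{span}A_j(X)+\dim\operatorname{span}A_j(Y)$ is nondecreasing in $j$ and lies between $0$ and $2D$. Hence, for some $j\le2D$, neither span grows from $j$ to $j+1$. Take $\ell=n^{K^j}$.

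Write $F(Z+v)-F(Z)=\nabla F(Z)\cdot v+q(v)$, where $c|v|^2\le q(v)\le C|v|^2$. Choose a basis $v_1,\dots,v_k\in A_j(Z)$ of the span. These vectors satisfy $|\nabla F(Z)\cdot v_i|\le C\ell^2$.

Every $v\in A_{j+1}(Z)$ is a combination $\sum_i b_iv_i$. Some $k\times k$ minor of the basis is a nonzero integer, so Cramer's rule gives $|b_i|\le C|v|\ell^{D-1}$. It follows that

$$
c|v|^2\le2n+|\nabla F(Z)\cdot v|\le2n+C\ell^{D+1}|v|,
$$

which implies Eq. (7). ∎

We call a triple $(n,X,Y)$ *admissible* if

$$
|X|,|Y|\le e^n,\qquad|F(X)-F(Y)|\le n,\qquad\rho(X,Y)>2n^\kappa.
$$

For each such triple we fix $\ell$ and $L$ from Lemma 2. Let $\Lambda_X,\Lambda_Y$ be the cubes of radius $L$ around $X,Y$, and let $\mathcal H_X(z),\mathcal H_Y(z)$ be the restrictions of $\mathcal H(z)$ to them. We also define the energy shell

$$
\Sigma=\{Z:\ |F(Z)-F(X)|\le n\}.
\tag{8}
$$

For large $n$, each cube has at most $e^n$ sites and lies in $|Z|\le2e^n$. By Eq. (7), each cube contains at most $C\ell^{D(D+1)}$ sites of $\Sigma$. Moreover, $\Sigma$ has no site at a distance between $L/2$ and $2L$ from either center.

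**Lemma 3.** *For every admissible triple with $n$ large, there is $z_*\in(0,1)$ with the following property. The eigenvalues $\lambda$ of $\mathcal H_X(z_*)$ and $\lambda'$ of $\mathcal H_Y(z_*)$ can be labeled by the sites of their cubes so that each differs by at most $1$ from the value of $F$ at its label, and*

$$
|\lambda_{X'}-\lambda'_{Y'}|\ge e^{-Cn}\quad\text{for }X'\in\Lambda_X\cap\Sigma,\ Y'\in\Lambda_Y\cap\Sigma.
\tag{9}
$$

*Proof.* We perform two Schrieffer–Wolff transformations [17] in either cube $\Lambda$, with all operators restricted to it. On neighboring sites define

$$
S(Z,Z')=\frac{T(Z,Z')}{F(Z)-F(Z')},
$$

and set the other entries to zero. This matrix is real and antisymmetric, $[S,F]=-T$, and $\|S\|\le e^{Cn}$ by Eq. (5). For $0\le z\le1$, Taylor's formula gives, in operator norm,

$$
e^{zS}\mathcal H(z)e^{-zS}=F+zU+z^2\left(\tfrac12[S,T]+[S,U]\right)+O(z^3e^{Cn}).
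$$

The cube is a product of one-particle cubes, so $S$ and $T$ are sums of one-particle operators. The same is then true of $[S,T]$. The commutator $[S,U]$ has zero diagonal and moves one particle by one step.

The coefficient of $z^2$ is therefore $G_\Lambda+T'$. Here $G_\Lambda$ is diagonal and equals $G$ at interior sites, while $T'$ is real symmetric, has zero diagonal, and moves a single particle by at most two steps.

Define $S'$ from $T'$ as $S$ was defined from $T$. Equation (5) again gives $\|S'\|\le e^{Cn}$, and conjugation by $e^{z^2S'}$ removes $z^2T'$. By Weyl's inequality the eigenvalues can be labeled so that

$$
\left|\lambda_Z-F(Z)-zU(Z)-z^2G_\Lambda(Z)\right|\le z^3e^{C_1n}.
\tag{10}
$$

We take $C_1$ large enough that also $|G_\Lambda|\le e^{C_1n}$.

The sites $X',Y'$ in Eq. (9) are interior, and $\rho(X',Y')\ge\rho(X,Y)-2L>0$. The difference of their approximate energies in Eq. (10) is a quadratic polynomial in $z$. By Eq. (6), its leading coefficient has modulus at least $e^{-Cn}$.

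These polynomials have at most $2e^{2n}$ complex roots in total. Every interval $[\varepsilon,2\varepsilon]$ thus contains a point $z_*$ at distance at least $\varepsilon e^{-2n}/5$ from all the roots. At that point every polynomial has modulus at least $\varepsilon^2e^{-C_2n}$, with $C_2$ independent of $\varepsilon$. The two errors from Eq. (10) add up to at most $16\varepsilon^3e^{C_1n}$. The choice $\varepsilon=e^{-(C_1+C_2+1)n}$ proves both assertions. ∎

## IV. INCREASING THE HOPPING

Lemma 3 concerns a value of $z$ that tends to zero as the configurations move outward. We now deduce from it a separation of levels at fixed $z$. The tool is the following form of Cartan's estimate. The standard facts of potential theory used here can be found in Ref. [18].

**Lemma 4.** *Let $u\ge0$ be superharmonic in $|z|<4z_0$, with $u(z_*)\le A$ for some $A>0$ and $|z_*|\le z_0$. Let $\nu$ be a probability measure on $[0,z_0]$ that gives every interval $I$ a mass at most $C|I|^s$, where $s>0$. Then, for all $A'>0$,*

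$$
\nu\{z:\ u(z)\ge A'\}\le C_\nu\,e^{-sA'/(14A)},
$$

*with $C_\nu$ independent of $u$, $z_*$, $A$, and $A'$.*

*Proof.* Rescale to the unit disk, so that $z_*$ and the support of $\nu$ lie in $|z|\le1/4$. The Riesz decomposition gives

$$
u(z)=u_0(z)+\int_{|\zeta|\le1/2}\ln\left|\frac{1-\bar\zeta z}{z-\zeta}\right|d\mu(\zeta),
$$

where $\mu\ge0$, and $u_0\ge0$ is harmonic in $|z|<1/2$. Harnack's inequality gives $u_0\le9A$ for $|z|\le1/4$. At $z_*$ the integrand is at least $\ln(7/6)$, so the mass of $\mu$ is at most $7A$.

If $\mu=0$ the claim is immediate. Otherwise, normalize $\mu$ to a probability measure $\hat\mu$. For $|z|\le1/4$, Jensen's inequality gives

$$
e^{su(z)/(14A)}\le e^{9s/14}\int\left(\frac2{|z-\zeta|}\right)^{s/2}d\hat\mu(\zeta).
$$

By the assumption on $\nu$, the integral of $|z-\zeta|^{-s/2}$ with respect to $\nu$ is bounded uniformly in $\zeta$. Markov's inequality completes the proof. ∎

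Put $B=4z_0w$. We call $z\in[0,z_0]$ *resonant* for an admissible triple if $\mathcal H_X(z)$ and $\mathcal H_Y(z)$ have eigenvalues $\lambda$ and $\lambda'$, both within $B$ of $F(X)$, with $|\lambda-\lambda'|\le e^{-L}$.

**Lemma 5.** *The set $\mathcal E$ of $z\in[0,z_0]$ that are resonant for admissible triples with arbitrarily large $n$ has Hausdorff dimension zero.*

*Proof.* Fix an admissible triple with $n$ large, and let $z$ be complex with $|z|<4z_0$. Since $F$ and $T+U$ are Hermitian, the eigenvalues $\lambda_i(z)$ and $\lambda'_j(z)$ of the two cubes lie in the strip $|\operatorname{Im}\lambda|<B$. Their differences are at most $e^{3n}$ in modulus.

On this strip define the energy cutoff

$$
\chi(\lambda)=\min_\pm\operatorname{Re}\,e^{\pm[\lambda-F(X)]/B}
=e^{-|\operatorname{Re}\lambda-F(X)|/B}\cos(\operatorname{Im}\lambda/B).
$$

It is positive, and it is superharmonic because it is a minimum of harmonic functions. Counting eigenvalues with algebraic multiplicity, set

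$$
u(z)=\sum_{i,j}\min\left\{\ln\frac{e^{3n}}{|\lambda_i(z)-\lambda'_j(z)|},\ L\chi(\lambda_i(z)),\ L\chi(\lambda'_j(z))\right\}.
\tag{11}
$$

This function is nonnegative and continuous. Outside a finite set of $z$, the eigenvalues can be chosen locally analytic. There each entry of the minimum is superharmonic or identically $+\infty$, so $u$ is superharmonic. Isolated points are removable for bounded superharmonic functions. Hence $u$ is superharmonic in the whole disk.

We evaluate $u$ at the point $z_*$ of Lemma 3. At most $C\ell^{2D(D+1)}$ terms have both labels in $\Sigma$, and by Eq. (9) each of them is at most $Cn$. In every other term, one eigenvalue is at least $n-1$ away from $F(X)$. Using $L=\ell^{2D(D+1)+3}$, $\ell\ge n$, and $L\le n^\kappa$, we obtain

$$
u(z_*)\le Cn\,\ell^{2D(D+1)}+(2L+1)^{2D}L\,e^{-(n-1)/B}\le CL/n^2.
$$

At a resonant $z$, a single term already gives $u(z)\ge L/e$. For any measure $\nu$ as in Lemma 4, the resonant set of the triple therefore has mass at most $C_\nu e^{-csn^2}$.

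There are at most $e^{Cn}$ admissible triples with a given $n$. The Borel–Cantelli lemma thus gives $\nu(\mathcal E)=0$. Each resonant set is closed, so $\mathcal E$ is a Borel set. By Frostman's lemma [19], a Borel set of positive Hausdorff dimension carries a measure $\nu$ of this kind for some $s>0$. Hence $\mathcal E$ has dimension zero. ∎

The exceptional set in the theorem is obtained by taking the union of the sets $\mathcal E\setminus\{0\}$ over all integers $z_0$ and putting $V=1/z$. It also has dimension zero.

## V. CONFINEMENT OF THE EIGENSTATES

We now prove Eq. (3). Fix $z\in(0,z_0]\setminus\mathcal E$. Let $\mathcal H(z)\psi=E\psi$, normalized so that $|\psi(X)|=\max|\psi|=1$. The eigenvalue equation at $X$ gives

$$
|E-F(X)|\le zw\le B/4.
\tag{12}
$$

Choose an integer

$$
n\ge\max\{n_0,\ 2\ln(2+|X|)\},
\tag{13}
$$

where $n_0$ is large and independent of $\psi$. In particular, we require that $z$ is not resonant for any admissible triple with $n\ge n_0$. Every site of the shell (8) then satisfies $|Z|\le C(1+|X|+\sqrt n)\le e^n$.

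Write $M_k(Y)=\max_{|Y'-Y|\le k}|\psi(Y')|$. We claim that for every $Y$ with $\rho(X,Y)>2n^\kappa$ there is an integer $k\ge1$ such that

$$
|\psi(Y)|\le n^{-k/10}M_k(Y).
\tag{14}
$$

At any site $Y\notin\Sigma$ one has $|F(Y)-E|\ge n/2$. The eigenvalue equation then gives

$$
|\psi(Y)|\le\frac{2zw}{n}M_1(Y)\le n^{-1/2}M_1(Y),
\tag{15}
$$

so Eq. (14) holds with $k=1$.

If $Y\in\Sigma$, the triple $(n,X,Y)$ is admissible. Let $Z$ be either $X$ or $Y$, and let $Z'$ be an exterior neighbor of $\Lambda_Z$. The shell has no sites at distances between $L/2$ and $2L$ from $Z$. We can therefore iterate Eq. (15) $\lceil L/2\rceil$ times starting from $Z'$, which gives

$$
|\psi(Z')|\le n^{-L/4}M_{2L}(Z).
$$

The restriction $\psi_Z$ of $\psi$ to $\Lambda_Z$ solves the eigenvalue equation in the cube up to these boundary values. For $n_0$ large,

$$
\|(\mathcal H_Z-E)\psi_Z\|\le CL^Dn^{-L/4}M_{2L}(Z)\le\tfrac12e^{-L}n^{-L/5}M_{2L}(Z).
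\tag{16}
$$

For $Z=X$ we have $\|\psi_X\|\ge1$, so $\mathcal H_X$ has an eigenvalue within $e^{-L}/2$ of $E$. If $\mathcal H_Y$ had one as well, $z$ would be resonant by Eq. (12). Hence $\|(\mathcal H_Y-E)^{-1}\|\le2e^L$. Equation (16) for $Z=Y$ now gives $|\psi(Y)|\le n^{-L/5}M_{2L}(Y)$, which is Eq. (14) with $k=2L$.

Starting from $Y$, apply Eq. (14) repeatedly, each time moving to a site where the maximum is attained. Stop on reaching a site with $\rho(X,\cdot)\le2n^\kappa$. If this never happens, then $\psi(Y)=0$. Otherwise the values of $k$ used add up to at least $r-2n^\kappa$, where $r=\rho(X,Y)$. In both cases,

$$
|\psi(Y)|\le n^{-(r-2n^\kappa)/10}.
$$

Finally, take $n=\lfloor(r/4)^{1/\kappa}\rfloor$. If $r\ge r_0\ln^\kappa(2+|X|)$ with $r_0$ large, this choice satisfies Eq. (13) and $n\ge r^{1/(2\kappa)}$. Since $r-2n^\kappa\ge r/2$, Eq. (3) follows. ∎

## VI. OSCILLATIONS OF AN INTERACTING CLOUD

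To prove Eq. (4), expand in an orthonormal eigenbasis:

$$
\sup_\tau|\langle Y|e^{-iH\tau}|X\rangle|\le\sum_\psi|\psi(X)\psi(Y)|.
$$

Suppose that $r=\rho(X,Y)\ge r_1\ln^\kappa(2+|X|)$. For each $\psi$ choose a site $Z$ of maximal modulus, and put $k=\max\{\rho(Z,X),\rho(Z,Y)\}$. Then $k\ge r/2$ and $|Z|\le|X|+k$.

If $r_1$ is large, these inequalities imply $k\ge r_0\ln^\kappa(2+|Z|)$. Equation (3) then gives $|\psi(X)\psi(Y)|\le k^{-k/(40\kappa)}$.

By Eq. (12), the eigenvectors with a given $k$ have energies below $C(1+|X|+k)^2$. Comparison with $F$ through the min–max principle bounds their number by $C(1+|X|+k)^D$. Since $1+|X|\le e^r$, we find for large $r_1$ that

$$
\sum_\psi|\psi(X)\psi(Y)|\le C\sum_{k\ge r/2}(e^r+k)^D\,k^{-k/(40\kappa)}\le r^{-r/(100\kappa)}.
$$

Replacing $r_0$ by $r_1\geq r_0$ completes the proof of the theorem. ∎

We apply this to the situation studied for free fermions in Refs. [1,2], where the cloud starts away from the trap center. Let $\Psi$ be a normalized state with $\sum_X(1+|X|)|\Psi(X)|<\infty$. By Eq. (3), the interacting ground state qualifies. Translate $\Psi$ by $x_0\in\mathbb Z^d$ and let it evolve.

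**Corollary.** *Under the conditions of the theorem, there is a constant $C$, depending on $H$ and $\Psi$ but not on $x_0$, such that*

$$
\sup_\tau\left\langle\max_i|x_i-x_0|^2\right\rangle_\tau^{1/2}\le C\ln^\kappa(2+|x_0|).
\tag{17}
$$

*Proof.* Unitarity at short distances and Eq. (4) at long distances give

$$
\sum_Y\rho(Z,Y)^2\,|\langle Y|e^{-iH\tau}|Z\rangle|^2\le C\ln^{2\kappa}(2+|Z|).
$$

The configuration $X_0=(x_0,\dots,x_0)$ is fixed by $\Gamma$, so $|Y-X_0|\le|X|+\rho(X+X_0,Y)$. By the triangle inequality in $\ell^2$, the left side of Eq. (17) is at most

$$
\sum_X|\Psi(X)|\left[|X|+C\ln^\kappa(2+|X|+|x_0|)\right]\le C\ln^\kappa(2+|x_0|).\qquad∎
$$

Without the lattice, and for translation-invariant interactions, the center of mass oscillates with the full amplitude of the displacement. With the lattice, Eq. (17) shows that the relative amplitude tends to zero as $|x_0|\to\infty$, uniformly in time. Collisions among a fixed number of atoms therefore never bring a sufficiently displaced cloud back to the center.

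Some condition on $\theta$ is necessary, because a symmetric trap allows tunneling between its two sides. Consider the 1D operator $h=x^2+zT$. For large $m$ it has exactly two eigenvalues within $2z$ of $m^2$, separated from the rest of the spectrum by a gap of order $m$. By parity, the eigenvectors are

$$
\phi_\pm=(|m\rangle\pm|-m\rangle)/\sqrt2+o(1).
$$

A Fourier transformation turns $4h$ into the Mathieu operator $-d^2/ds^2+2q\cos2s$ on $\pi$-periodic functions, with $|q|=4z$. The $j$th gap of that operator is asymptotic to $8(|q|/4)^j/[(j-1)!]^2$ as $j\to\infty$ [20]. Taking $j=2m$, the two eigenvalues differ by

$$
\Delta_m=\frac{2z^{2m}}{[(2m-1)!]^2}\,[1+o(1)].
\tag{18}
$$

The evolution $e^{-i\pi h/\Delta_m}$ takes a particle from $m$ to $-m$ with probability tending to one. Thus Eq. (4) fails at $\theta=0$.

## VII. THE 2D SYSTEM

For one particle, $\Gamma$ is trivial in both classes. The theorem therefore applies with the ordinary distance to the isotropic 2D trap of Ref. [1], with or without an alternating potential, once its center and strength are generic. An eigenstate on a ring of radius $R$ occupies only a patch of diameter $O(\ln^\kappa R)$, which is a vanishing fraction of the ring.

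For several particles in a trap of class (A), the theorem pins the entire arrangement. In a separable trap it pins the unordered coordinates along each axis. The larger group of class (B) cannot be avoided in Eq. (3). At $U=0$, exchanging the $y$ orbitals of two distant particles produces a degenerate state, and the two states can be superposed.

We finally show that the confinement radius must in general grow with $R$.

**Proposition.** *Let $d=2$, $N=1$, $U=0$, and let $Q_{12}/Q_{11}$ be irrational. For every $\theta$ and $V$ there is a sequence of pairs of sites $X,Y$ with $|X|\to\infty$ such that*

$$
|X-Y|\ge c\,\frac{\ln|X|}{\ln\ln|X|},\qquad
\sup_\tau|\langle Y|e^{-iH\tau}|X\rangle|\to1.
$$

*Proof.* Absorb $Q_{11}$ in $V$, so that $Q_{11}=1$. With $b=\det Q>0$,

$$
f(x,y)=(x-\xi_y)^2+b(y-\theta_2)^2,\qquad \xi_y=\theta_1-Q_{12}(y-\theta_2).
$$

Since $Q_{12}$ is irrational, the quantitative form of Kronecker's theorem [21] gives infinitely many integers $R>0$ for which some integer $j$ satisfies $|\xi_R-j|<3/R$. Measure $x$ from $j$.

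Let $\phi$ be either of the eigenvectors $\phi_\pm$ of Sec. VI, let $\lambda$ be its eigenvalue, and put $E=\lambda+b(R-\theta_2)^2$. Denote by $h_k$ the restriction of $\mathcal H$ to the row $y=R+k$. Since $\|x\phi\|\le Cm$, we have in norm

$$
(h_0-E)\phi=O(m/R),\qquad (h_{\pm1}-E)\phi=\pm2bR\,\phi+O(m).
$$

Define $\Phi$ to be $\phi$ on the row $R$, $\pm z\phi/(2bR)$ on the rows $R\pm1$, and zero elsewhere. The added components cancel the hopping out of the row $R$, so

$$
\|(\mathcal H-E)\Phi\|\le Cm/R.
$$

Choose $m=\lfloor\ln R/(5\ln\ln R)\rfloor$. Equation (18) gives $1/\Delta_m\le R^{4/5+o(1)}$. By Duhamel's formula, $e^{-i\pi\mathcal H/\Delta_m}$ multiplies each of the two vectors $\Phi$ by its phase $e^{-i\pi E/\Delta_m}$, up to an error of at most $R^{-1/5+o(1)}$.

These two phases differ by a sign. The particle is therefore transferred from $(j+m,R)$ to $(j-m,R)$ with probability tending to one. Both sites have norm of order $R$, which proves the claim. ∎

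## VIII. CONCLUSIONS

We have shown that the confinement found by Rigol and Muramatsu for free particles holds in a much stronger form in generic harmonic traps. It persists for any finite number of interacting particles, in any dimension, and with any bounded superlattice. Each particle is restricted for all times to a region whose size is a power of the logarithm of the size of the cloud. In general the condition on the trap center cannot be dropped, and the radius cannot be replaced by a constant.

The result is asymptotic in the distance from the trap center. The exponent $\kappa$ is large and has not been optimized, and we have no estimate of $r_0$ for experimental parameters. The constants depend on $N$, so the theorem does not establish many-body localization at positive density and does not conflict with the transport seen in Ref. [5]. The optimal radius and the extension to anharmonic traps remain open.
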